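\documentclass[aps,prl,onecolumn,10pt]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\zb}{\bar z}
\newcommand{\bb}{\bar\beta}
\newcommand{\ub}{\bar u}

\begin{document}

\title{A beam-spin asymmetry without power suppression\\
in double-hadron lepto-production at large transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the beam-spin asymmetry in the lepto-production of one hadron in the
current fragmentation region and one in the target fragmentation region. Its known
$\sin\Delta\phi$ modulation falls off when the current hadron has a large transverse
momentum. We show that a $\sin2\Delta\phi$ modulation, due to gluon helicity flip,
survives at leading power, and we compute it in two regimes. For inclusive events with
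transverse momentum of order $Q$ it is the only harmonic of the helicity-dependent
cross section, to all orders. We give its ${\cal O}(\alpha_s)$ coefficient in closed
form, with a sharp bound and a parameter-free relation to an unpolarized modulation.
For two-jet events with an intact nucleon we express the helicity fracture function in
terms of generalized parton distributions. The resulting asymmetry is suppressed
neither by $\alpha_s$ nor by the transverse momentum.
\end{abstract}

\maketitle

Single-spin asymmetries in deep inelastic scattering are sensitive to the relative
phases of QCD amplitudes and to correlations between the spin and the motion of
partons. New correlations become accessible when a hadron is detected in the target
fragmentation region (TFR), because its transverse momentum singles out a direction even
in an unpolarized nucleon. They are described by fracture functions
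\cite{TV,Fact,ABK1}.

Anselmino, Barone and Kotzinian \cite{ABK} found that a second hadron, observed at low
transverse momentum in the current fragmentation region (CFR), gives a leading-twist
beam-spin asymmetry ${\cal A}_{LU}$. It is proportional to an unknown fracture function
$\hat l_1^{\perp h}$. Expanding this function in a correlation assumed to be small, they
obtained a $\sin\Delta\phi$ modulation with a $\sin2\Delta\phi$ correction, where
$\Delta\phi$ is the relative azimuth of the hadrons. CLAS12 has observed the asymmetry,
and the first harmonic dominates at its low transverse momenta \cite{CLAS}.

The closest dynamical calculation is that of Guo and Yuan \cite{GY}. For an intact
nucleon and a single recoiling parton, they related $\hat l_1^{\perp h}$ at large quark
transverse momentum $k_\perp$ to quark generalized parton distributions (GPDs). Their
asymmetry is a $\sin\Delta\phi$ term which falls as $1/k_\perp$.

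Here we show that ${\cal A}_{LU}$ has a part which is not power suppressed at large
$k_\perp$, and that this part is the \emph{second} harmonic. We first treat fully
inclusive events with $k_\perp\sim Q$, a region not covered by Refs.~\cite{ABK,GY}. The
results are Eqs.~(\ref{allorder}) and (\ref{xsec})--(\ref{ratio}). We then compute
$\hat l_1^{\perp h}$ in the channel of Ref.~\cite{GY}, keeping all twist-two GPDs. The
results, Eqs.~(\ref{lhat}) and (\ref{Ael}), are larger by one power of $k_\perp$ than
those found there.

We build on several earlier ideas. Asymmetries from one-loop absorptive parts were
computed for single-hadron production in Refs.~\cite{HHK,Abele}, with unpolarized or
circularly polarized gluons. Linearly polarized gluons give a $\cos2\phi$ modulation of
the unpolarized dijet cross section \cite{BBMP}. They were introduced in the TFR in
Refs.~\cite{LLYZ,CMT}, and Ref.~\cite{LLYZ} derived the all-order form of that
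modulation for an unpolarized beam. Exclusive dijet amplitudes are known for unpolarized
\cite{BI} and helicity \cite{Pang} GPDs, and the related elliptic gluon distribution is
known to produce $\cos2\phi$ terms \cite{Ell}. To our knowledge, the beam-helicity
effects derived below have not been obtained before.

The reaction is
\begin{equation}
l(\ell,\lambda_l)+N(P)\to l(\ell')+h_1(P_1)+h_2(P_2)+X ,
\end{equation}
with $h_1$ in the CFR, $h_2$ in the TFR and all hadrons unpolarized. We use the frame and
variables of Ref.~\cite{ABK}. The photon moves along $+z$ and the nucleon along $-z$;
$x_B$, $y$ and $z_1=P\cdot P_1/P\cdot q$ are the usual invariants;
$\zeta_2=P_2^-/P^-$; and $\Delta\phi=\phi_1-\phi_2$. For any momentum fraction we write
$\bar a=1-a$, and for transverse vectors $\V a\times\V b=a^1b^2-a^2b^1$. Quarks are
massless.

Integrating over $\phi_2$ at fixed $\Delta\phi$ averages over the lepton plane, so that
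photons of different helicity $\mu=\pm,0$ do not interfere:
\begin{equation}
\sigma_{UU}+\lambda_l\,\sigma_{LU}\propto
Y_T\,\frac{\sigma_++\sigma_-}{2}+(1-y)\,\sigma_0
+\lambda_l\,Y_C\,\frac{\sigma_+-\sigma_-}{2},
\qquad Y_T=1-y+\frac{y^2}{2},\quad Y_C=y\Big(1-\frac y2\Big).
\end{equation}
The asymmetry is ${\cal A}_{LU}=\sigma_{LU}/\sigma_{UU}$.

Let us begin with unrestricted $X$ and $P_{1\perp}\sim Q\gg P_{2\perp},m_N$. We use
collinear factorization \cite{Fact}. At leading power the cross section is a convolution
of the ordinary partonic cross sections with fragmentation functions $D_a$ and with
collinear fracture functions taken at fixed $\zeta_2$ and $\V P_{2\perp}$.

Reflection in the plane of $\V P_{2\perp}$ and the $z$ axis forbids a net helicity of the
incoming parton. Transverse quark polarization is chiral-odd and has no twist-two
fragmentation partner. We are left with the quark densities $u_a$ and the gluon density
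matrix
\begin{equation}
{\cal G}^{ij}=\tfrac12\left[\delta^{ij}u_g+
\big(2\hat P_{2\perp}^i\hat P_{2\perp}^j-\delta^{ij}\big)\,t_g\right],
\qquad |t_g|\le u_g .
\label{dens}
\end{equation}
Here $t_g$ is the linearly polarized gluon fracture function, equal to
$P_{2\perp}^2t_{1g}^h/2m_N^2$ in the notation of Ref.~\cite{CMT}. All densities are per
unit $x$, $\zeta_2$ and $\D^2\V P_{2\perp}$.

The hard scattering depends on $\phi_2$ only through Eq.~(\ref{dens}), which contains
the harmonics $1$ and $e^{\pm2\I\phi_2}$. Reflection in the plane of $h_1$ sends
$(\mu,\Delta\phi)$ to $(-\mu,-\Delta\phi)$. Hence $\sigma_+-\sigma_-$ is proportional
to $\sin2\Delta\phi$, and to all orders in $\alpha_s$
\begin{equation}
{\cal A}_{LU}=\frac{B\,\sin2\Delta\phi}{1+C\cos2\Delta\phi}\,,
\label{allorder}
\end{equation}
where the numerators of $B$ and $C$ are linear in $t_g$. No correlation has been assumed
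to be small.

The coefficient $B$ is odd under naive time reversal, so it requires an absorptive part
\cite{HHK,Abele}. Tree graphs, including those with three final partons, do not
contribute. At order $\alpha_s^2$ the whole of $\sigma_{LU}$ therefore comes from the
one-loop phases of $\gamma^*g\to q\bar q$.

Let the quark carry a fraction $z$ of $q^+$ and a transverse momentum $\V k_\perp$ of
azimuth $\phi_1$. Let $\beta=Q^2/(Q^2+M^2)$, where $M$ is the mass of the pair, so that
$k_\perp^2=z\zb Q^2\bb/\beta$. For a transverse vector $\V a$ we define
\begin{equation}
a_\pm=\V e_\pm\cdot\V a=\hat{\V k}_\perp\cdot\V a\pm\I\,\hat{\V k}_\perp\times\V a .
\end{equation}
For a collinear gluon with polarization $\boldsymbol\varepsilon$, the Born amplitude is
the derivative $\boldsymbol\varepsilon\cdot\nabla_k$ of the photon light-cone wave
function \cite{DMXY}. For $\mu=+$ this wave function is proportional to
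$\sqrt{z\zb}\,k_\perp e^{\I\phi_1}/(k_\perp^2+z\zb Q^2)$, multiplied by $z$ or $\zb$ for
positive or negative quark helicity. Up to phase conventions and a common factor, the
two amplitudes are
\begin{equation}
\sqrt{z/\zb}\;e^{\I\phi_1}\big(\beta\,\varepsilon_+-\bb\,\varepsilon_-\big),
\qquad
\sqrt{\zb/z}\;e^{\I\phi_1}\big(\beta\,\varepsilon_+-\bb\,\varepsilon_-\big).
\label{born}
\end{equation}
They are related by charge conjugation. The $\varepsilon_+$ and $\varepsilon_-$ terms have
total angular momentum $m=0$ and $m=2$ along $z$. We need the difference of their phases.

The only cut is in the $q\bar q$ channel. Rescattering through annihilation vanishes by
Furry's theorem, which leaves $t$-channel gluon exchange with the octet color factor
$C_F-N_c/2=-1/2N_c$. In the pair rest frame we describe the direction of a
positive-helicity quark by the spinor $\eta=(\sqrt z,\sqrt{\zb}\,e^{\I\phi})$. The
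rescattering amplitude is then
\begin{equation}
-\frac{g^2}{N_c}\,\frac{(\eta^\dagger\eta')^2}{1-|\eta^\dagger\eta'|^2},
\end{equation}
and the two terms of the first amplitude in Eq.~(\ref{born}) are proportional to
$f_m=\sqrt{z/\zb}\,e^{\I(m-1)\phi}$. Unitarity gives their phases $\delta_m$:
\begin{equation}
\delta_m(z)\,f_m(\eta)=-\frac{\alpha_s}{4N_c}\int_0^1\!\D z'\!\int_0^{2\pi}\!
\frac{\D\phi'}{2\pi}\,
\frac{(\eta^\dagger\eta')^2}{1-|\eta^\dagger\eta'|^2}\,f_m(\eta') .
\label{unit}
\end{equation}
The forward singularity is the Coulomb phase. It does not depend on $m$ and cancels in
the difference.

We set $\phi=0$ and denote by $z_<$ and $z_>$ the smaller and the larger of $z,z'$. Then
\begin{gather}
(\eta^\dagger\eta')^2=zz'+2\sqrt{zz'\zb\zb'}\,e^{\I\phi'}+\zb\zb'e^{2\I\phi'},
\nonumber\\
\int_0^{2\pi}\frac{\D\phi'}{2\pi}\frac{e^{\I j\phi'}}{1-|\eta^\dagger\eta'|^2}
=\frac{\rho^{|j|}}{|z-z'|},
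\qquad \rho^2=\frac{z_<(1-z_>)}{z_>(1-z_<)} .
\end{gather}
The azimuthal integral of the kernel times $e^{\I(m-1)\phi'}$ is thus $\rho/|z-z'|$
multiplied by $1+|z-z'|$ for $m=0$, and by $z_</z_>$ for $m=2$. The difference of the two
is $\rho\,(1+1/z_>)$. The remaining factor $|f_m(\eta')/f_m(\eta)|$ equals $\rho$ for
$z'<z$ and $1/\rho$ for $z'>z$. We obtain $\delta_0-\delta_2=-\alpha_sK(z)/4N_c$, with
\begin{equation}
K(z)=\int_0^z\!\D z'\,\frac{\zb z'}{z\zb'}\Big(1+\frac1z\Big)
+\int_z^1\!\D z'\Big(1+\frac1{z'}\Big)
=-\ln z-\frac{1-z^2}{z^2}\ln\zb-\frac{\zb}{z}\,.
\label{K}
\end{equation}
For the second amplitude in Eq.~(\ref{born}), $K(z)$ is replaced by $K(\zb)$.

Equation (\ref{K}) can be tested on a different observable. The interference of
opposite \emph{photon} helicities at fixed gluon helicity gives the $\sin2\phi$
target-spin asymmetry of single-hadron production. Our phases give
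$e_q^2\beta\bb\,[K(z)+K(\zb)]/2N_c$ for its $g\to q$ coefficient, in the normalization
of Ref.~\cite{Abele}. This agrees in sign and magnitude with Eq.~(19) of that paper,
which was obtained from the loop diagrams.

We now average with Eq.~(\ref{dens}), which gives $\langle|\varepsilon_\pm|^2\rangle=u_g$
and $\langle\varepsilon_+\varepsilon_-^*\rangle=t_g\,e^{-2\I\Delta\phi}$. The
interference term of the first amplitude is
$-2\beta\bb\,(z/\zb)\,t_g\cos(2\Delta\phi-\delta_0+\delta_2)$. Adding the second
amplitude, we meet the combination
\begin{equation}
L(z)\equiv\frac12\left[\frac z{\zb}K(z)+\frac{\zb}{z}K(\zb)\right]
=-\frac{\ln z}{1-z}-\frac{\ln(1-z)}{z}-1\;\ge\;1 ,
\label{L}
\end{equation}
where the inequality follows from $-\ln z\ge1-z$. Including the known Born terms
\cite{Mendez,BBMP}, which also fix the normalization, the cross section is
\begin{align}
&\frac{\D\sigma}{\D x_B\,\D y\,\D z_1\,\D\zeta_2\,\D P_{1\perp}^2\,\D P_{2\perp}^2\,
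\D\Delta\phi}
=\frac{\alpha_{\rm em}^2\alpha_s}{yQ^2}\sum_{a=q,\bar q}e_a^2
\int\frac{\D\beta}{\beta}\int\frac{\D z}{z}\,
\delta\Big(P_{1\perp}^2-z_1^2Q^2\frac{\bb\zb}{\beta z}\Big)
\nonumber\\
&\quad\times\Big\{C_F\,u_a\big[c_q(z)D_a+c_q(\zb)D_g\big]
+\tfrac12D_a\Big[c_g\,u_g+c_t\,t_g\cos2\Delta\phi
+\lambda_l\,Y_C\,\frac{\alpha_s}{N_c}\,\beta\bb\,L(z)\,t_g\sin2\Delta\phi\Big]\Big\}.
\label{xsec}
\end{align}
Each term is given at its lowest order. Fracture functions are evaluated at $x_B/\beta$
and fragmentation functions at $z_1/z$, and
\begin{gather}
c_q(z)=Y_T\Big[\frac{\beta^2+z^2}{\bb\zb}+2+2\beta z\Big]+4(1-y)\beta z,
\nonumber\\
c_g=Y_T\,\frac{z^2+\zb^2}{z\zb}\,(\beta^2+\bb^2)+8(1-y)\beta\bb,
\qquad
c_t=2\beta\bb\Big[4(1-y)-Y_T\,\frac{z^2+\zb^2}{z\zb}\Big].
\end{gather}
The last term of Eq.~(\ref{xsec}) is the new one. It has three consequences.

First, it is bounded. The function $z\zb L=-z\ln z-\zb\ln\zb-z\zb$ is symmetric and has
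second derivative $2-1/z\zb<0$, so its maximum is $\ln2-1/4$. Moreover
$z^2+\zb^2\ge1/2$, $\beta^2+\bb^2\ge2\beta\bb$ and $|t_g|\le u_g$. Comparing the
integrands in Eq.~(\ref{xsec}) we get, at this order,
\begin{equation}
|B|\le\frac{Y_C}{Y_T}\,\frac{\alpha_s}{N_c}\Big(\ln2-\frac14\Big)
\simeq0.15\,\alpha_s\,\frac{Y_C}{Y_T}\,.
\label{bound}
\end{equation}
The limit is reached at parton level by fully polarized gluons with $y=1$ and
$z=\beta=1/2$. The asymmetry can thus be a few percent.

Second, there is a region where it is certainly nonzero. For
$m_N\ll P_{2\perp}\ll P_{1\perp}$ the function $t_g$ is perturbative (its energy-weighted
version appears in Ref.~\cite{LLYZ}). A parton $b$ with momentum fraction $x'$ emits the
gluon and recoils with transverse momentum $\V p_\perp$. The linearly polarized part of
this splitting is
$(\alpha_s/2\pi^2p_\perp^2)\,2C_b\,(x'-x)/x$ per unit $x/x'$ and $\D^2\V p_\perp$, with
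$C_q=C_F$ and $C_g=N_c$. The recoiling parton fragments into $h_2$ with momentum
fraction $\zeta_2/(x'-x)$. Therefore
\begin{equation}
t_g(x,\zeta_2,P_{2\perp})=\frac{\alpha_s}{\pi^2xP_{2\perp}^2}\sum_bC_b
\int_{x+\zeta_2}^1\frac{\D x'}{x'}\,f_b(x')\,D_b^{h_2}\Big(\frac{\zeta_2}{x'-x}\Big)>0 .
\end{equation}
The densities $u_a$ and $u_g$ follow in the same way from the unpolarized splitting
functions. In this region $B$ is fixed by the ordinary parton densities $f_b$ and
fragmentation functions, and by Eq.~(\ref{L}) it is \emph{positive}.

Third, the unknown function can be eliminated for any $P_{2\perp}$ in the TFR. If $h_1$
is replaced by a jet, whose momentum fixes $z$ and $\beta$, then $t_g$ cancels between
the two modulations. Away from the zero of $c_t$,
\begin{equation}
\frac BC=\frac{\alpha_s}{2N_c}\;
\frac{Y_C\,\big(-z\ln z-\zb\ln\zb-z\zb\big)}{4(1-y)\,z\zb-Y_T\,(z^2+\zb^2)}\,.
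\label{ratio}
\end{equation}
The beam helicity rotates the $\cos2\Delta\phi$ pattern by a calculable angle. At fixed
$\alpha_s$ this angle does not depend on the target, on the species and momentum of
$h_2$, or on $x_B$.

For $k_\perp\ll Q$ the inclusive effect decreases as $k_\perp^2/Q^2$, up to logarithms.
We now show that an unsuppressed asymmetry exists in this region too, in the channel of
Ref.~\cite{GY}. We take $h_2$ to be the scattered nucleon, $X$ to contain only the
current jet and one recoil jet, and $m_N,P_{2\perp}\ll k_\perp\ll Q$, so that
$\V P_{1\perp}\simeq z_1\V k_\perp$. Let $n_\lambda$ be the fracture function of quarks
with helicity $\lambda=\pm$. In the notation of Ref.~\cite{ABK},
\begin{equation}
n_++n_-=\hat u_1,\qquad
n_+-n_-=\frac{\V k_\perp\times\V P_{2\perp}}{m_N^2}\,\hat l_1^{\perp h},\qquad
{\cal A}_{LU}=\frac{Y_C}{Y_T}\,\frac{\sum_ae_a^2D_a(z_1)\,(n_+-n_-)_a}
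{\sum_ae_a^2D_a(z_1)\,(n_++n_-)_a}\,.
\label{ndef}
\end{equation}

As in Refs.~\cite{GY,BI}, we work at lowest order in collinear factorization with GPDs.
The nucleon delivers a light-like momentum $p\simeq(1-\zeta_2)P$ through a color-singlet
pair of partons, with momenta $up$ and $\ub p$. Here $u=(\xi+x)/2\xi$,
$\xi=(1-\zeta_2)/(1+\zeta_2)$, and $x$ is now the usual GPD variable. Let $n$ be the null
vector along $+z$ with $n\cdot p=1$. The recoil antiquark has momentum $r$ and spinor
$v$, and the struck quark has momentum $k=p-r$. Then
\begin{equation}
n\cdot k=\beta=\frac{x_B}{1-\zeta_2},\qquad \V r_\perp=-\V k_\perp,\qquad
k^2=-\frac{k_\perp^2}{\bb},\qquad (\ub p-r)^2=\ub\,k^2 .
\end{equation}

We choose the gauge $n\cdot A=0$ with $\V A_\perp$ vanishing at future infinity, where
the outgoing Wilson line is trivial. In all denominators $u$ and $\ub$ then stand for
$u-\I\epsilon$ and $\ub-\I\epsilon$. We need the amplitude
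${\cal T}=\sla n\,\langle P_2,\bar q(r)|\psi(0)|P\rangle$. With the normalization of
Ref.~\cite{ABK1}, a term ${\cal T}=c\,\sla nv$ of chirality $\lambda$ contributes
$N_c|c|^2/[4\zeta_2(2\pi)^6]$ to $n_\lambda$.

Consider first two gluons, with transverse fields $A_1$ and $A_2$ carrying $up$ and
$\ub p$. Both attach to the quark line, and
\begin{equation}
{\cal T}_g=g^2\,\frac{\sla n\,\sla k\,\sla A_1(\ub\sla p-\sla r)\sla A_2\,v}
{\ub\,(k^2)^2}\,.
\end{equation}
The crossed graph is included by integrating over all $x$. The Dirac equation
$\sla rv=0$ implies $\sla n\sla pv=-\sla n\sla r_\perp v/\bb$, and the numerator becomes
\begin{equation}
-\sla n\left[\frac{\ub}{\bb}\,\sla r_\perp\sla A_1\sla A_2\sla r_\perp
+2\,r\cdot A_2\Big(\frac\beta\bb\,\sla A_1\sla r_\perp-\sla r_\perp\sla A_1\Big)\right]v .
\end{equation}
The spinor $\sla nv$ has spin $-\lambda/2$ along $z$. On it, $\sla A\sla r_\perp$ acts
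as $k_\perp A_\lambda$ and $\sla r_\perp\sla A$ as $k_\perp A_{-\lambda}$. Since
$2r\cdot A=k_\perp(A_++A_-)$, we find
\begin{equation}
{\cal T}_g=-\frac{g^2\bb}{k_\perp^2}\left[A_{1,-\lambda}A_{2,\lambda}
+\frac{(\beta A_{1,\lambda}-\bb A_{1,-\lambda})(A_{2,+}+A_{2,-})}{\ub}\right]\sla nv .
\label{Tg}
\end{equation}

The nucleon matrix element is obtained by the replacement
\begin{equation}
A_1^iA_2^j\to-\frac1{2N_c}\int_{-1}^1\frac{\D x\,F^{ij}(x)}{4\xi^2u\ub},\qquad
F^{ij}=\frac1{\bar P\cdot n}\int\frac{\D\tau}{2\pi}\,e^{\I x\tau\bar P\cdot n}
\langle P_2|G^{nj}(-\tfrac{\tau n}2)\,G^{ni}(\tfrac{\tau n}2)|P\rangle ,
\label{Fij}
\end{equation}
where $\bar P=(P+P_2)/2$, $G^{ni}=n_\mu G^{\mu i}$ and $F^{ij}(x)=F^{ji}(-x)$. The
unpolarized and helicity GPD matrix elements \cite{Diehl} are given by
$e_\lambda^ie_{-\lambda}^jF^{ij}=F^g+\lambda\tilde F^g$. The products of equal
helicity components in Eq.~(\ref{Tg}) select the gluon helicity-flip GPDs \cite{Flip}.
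With axis 1 along $\V P_{2\perp}$,
\begin{equation}
e_\lambda^ie_\lambda^jF^{ij}=e^{-2\I\lambda\Delta\phi}
\big[F^{11}-F^{22}+\I\lambda\,(F^{12}+F^{21})\big].
\label{flip}
\end{equation}
These terms have the same power of $k_\perp$ as the others.

For quark exchange there is one graph, because a singlet pair cannot annihilate into a
gluon. The quark emits a gluon of momentum $up-k$, which the antiquark absorbs. Let
$\Phi=(F^q+\gamma_5\tilde F^q+\gamma^jF_T^{qj})\,\sla p/4\xi$ collect the unpolarized,
helicity and chiral-odd quark GPDs. Then
\begin{equation}
{\cal T}_q=g^2\frac{C_F}{N_c}\int_{-1}^1\frac{\D x}{\ub\,k^2}\;\sla n
\left[\frac{\sla k\,\gamma^\mu\Phi\gamma_\mu}{k^2}
+\frac{\Phi\,\sla n}{u-\beta+\I\epsilon}\right]v .
\label{Tq}
\end{equation}
The second term comes from the gauge part of the gluon propagator; in Feynman gauge it is
the emission from the Wilson line. Equation (\ref{Tq}) is reduced with
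$\gamma^\mu\sla p\gamma_\mu=-2\sla p$, $\gamma^\mu\gamma^j\sla p\gamma_\mu=0$,
$\sla k\sla pv=k^2v$ and $\sla n\sla p\sla n=2\sla n$.

We insert Eqs.~(\ref{Fij}) and (\ref{flip}) in Eq.~(\ref{Tg}), symmetrize in
$u\leftrightarrow\ub$ and add Eq.~(\ref{Tq}). The result is
\begin{gather}
{\cal T}=\frac{g^2}{2N_c\,\xi\,k_\perp^2}\,\sla n\,\big(M_\lambda+\gamma^jO^j\big)\,v,
\nonumber\\
M_\lambda=V+\lambda\tilde V+\beta\,e^{-2\I\lambda\Delta\phi}(T+\lambda\tilde T)
-\bb\,e^{2\I\lambda\Delta\phi}(T-\lambda\tilde T).
\label{M}
\end{gather}
With $b=2\beta-1$ and $R=\beta/\ub+1/(u-\beta+\I\epsilon)$, the form factors are
\begin{align}
V&=\int\!\D x\left\{\frac{\bb F^g}{4\xi}\Big[\frac1{u\ub}+\frac{b}{2u^2\ub^2}\Big]
-C_FR\,F^q\right\},
&T&=\frac{\bb}{8\xi}\int\!\D x\,\frac{F^{11}-F^{22}}{u^2\ub^2},
\nonumber\\
\tilde V&=\int\!\D x\left\{\frac{\bb\tilde F^g}{4\xi}\,\frac{u-\ub}{2u^2\ub^2}
-C_FR\,\tilde F^q\right\},
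&\tilde T&=\frac{\I\bb}{8\xi}\int\!\D x\,\frac{F^{12}+F^{21}}{u^2\ub^2},
\nonumber\\
O^j&=-C_F\int\!\D x\,F_T^{qj}\Big[\frac1\ub+\frac1{u-\beta+\I\epsilon}\Big].
\label{FF}
\end{align}
For a struck antiquark the quark GPDs are replaced by their charge conjugates. The double
poles require the gluon GPDs to have a H\"older-continuous first derivative at
$x=\pm\xi$. We assume this, as is implicit in Ref.~\cite{BI}. As a check, $V$ equals
$-\frac12\bb\,(I_T^g-2C_FI_T^{q_2})$ at $z=1$, where $I_T^g$ and $I_T^{q_2}$ are the
integrals in Eq.~(32) of that paper.

The form factors are matrices in the nucleon helicities $\Lambda,\Lambda'$, and we write
$\langle X^*Y\rangle=\frac12\sum_{\Lambda\Lambda'}X^*_{\Lambda'\Lambda}
Y^{\phantom*}_{\Lambda'\Lambda}$. Reflection in the plane of $h_2$ gives
$X_{-\Lambda',-\Lambda}=\pm(-1)^{\Lambda'-\Lambda}X_{\Lambda'\Lambda}$. The sign is
positive for $V$ and $T$, negative for $\tilde V$ and $\tilde T$, and opposite for $O^1$
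and $O^2$. Form factors with opposite signs do not interfere. Nor does $O^j$ interfere
with $M_\lambda$, since at fixed quark helicity they give different antiquark
helicities.

Setting $c=\cos2\Delta\phi$ and $s=\sin2\Delta\phi$, we regroup Eq.~(\ref{M}) as
\begin{equation}
M_\lambda=\big[V+(bc-\I\lambda s)\,T\big]
+\lambda\big[\tilde V+(c-\I\lambda bs)\,\tilde T\big]
\end{equation}
and square the two brackets separately. This gives
\begin{align}
n_\lambda&=\frac{\alpha_s^2}{64\pi^4N_c\,\zeta_2\,\xi^2\,k_\perp^4}\,
\big(U+2\lambda\,J\sin2\Delta\phi\big),
\qquad J={\rm Im}\,\big\langle V^*T+b\,\tilde V^*\tilde T\big\rangle,
\nonumber\\
U&=\big\langle|V|^2+|\tilde V|^2+|O^1|^2+|O^2|^2
+2c\,{\rm Re}\,(b\,V^*T+\tilde V^*\tilde T)
+(b^2c^2+s^2)|T|^2+(c^2+b^2s^2)|\tilde T|^2\big\rangle .
\end{align}
The $|V|^2$ term reproduces the aligned-jet limit of the cross section of
Ref.~\cite{BI}, including its normalization. Using
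$\V k_\perp\times\V P_{2\perp}=-k_\perp P_{2\perp}\sin\Delta\phi$ in Eq.~(\ref{ndef}),
we arrive at
\begin{equation}
\hat l_1^{\perp h}=-\frac{\alpha_s^2\,m_N^2}{8\pi^4N_c\,\zeta_2\,\xi^2}\;
\frac{\V k_\perp\cdot\V P_{2\perp}}{k_\perp^6\,P_{2\perp}^2}\;J
\label{lhat}
\end{equation}
and
\begin{equation}
{\cal A}_{LU}=\frac{Y_C}{Y_T}\;
\frac{2\sum_ae_a^2\,D_a(z_1)\,J_a}{\sum_ae_a^2\,D_a(z_1)\,U_a}\;\sin2\Delta\phi .
\label{Ael}
\end{equation}

Both $\alpha_s$ and $k_\perp$ have cancelled in Eq.~(\ref{Ael}), apart from the
logarithmic scale dependence of the GPDs and of $D_a$. The fracture function falls as
$k_\perp^{-5}$, compared with $k_\perp^{-6}$ for the contribution of Ref.~\cite{GY}. It
is proportional to $\V k_\perp\cdot\V P_{2\perp}$, so the term treated as a correction
in Ref.~\cite{ABK} is the only one at leading power. The asymmetry vanishes without gluon
helicity flip, which is why it does not appear when only quark GPDs are kept.

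The relative phase needed for $J\ne0$ is present even if the flip and non-flip GPDs have
the same shape. As an algebraic example, keep only $F^g$ and $F^{11}-F^{22}=F_T$, and take
both to be real, independent of $x$ and proportional to the unit helicity matrix. The
integrals $G_j=\int\D u\,(u\ub)^{-j}$ obey ${\rm Im}\,G_1=2\pi$ and
$G_2=2G_1-8\xi/(1-\xi^2)$. Hence $J=2\pi\bb^2\xi\,F^gF_T/(1-\xi^2)$, which is nonzero.
The actual size of $J$ depends on the gluon helicity-flip GPDs. These are poorly known,
and we do not predict it.

To summarize, the double-hadron beam-spin asymmetry persists at large transverse
momentum as a $\sin2\Delta\phi$ modulation generated by gluon helicity flip. In inclusive
events it is a leading-twist ${\cal O}(\alpha_s)$ effect, which measures the linear
polarization of gluons correlated with a target fragment. In two-jet events with an intact
nucleon it is of order $\alpha_s^0$ and is linear in the gluon helicity-flip GPDs in its
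numerator.

The angular form (\ref{allorder}) holds to all orders, while the coefficients are
lowest-order results. Equation (\ref{Ael}) relies on GPD factorization for exclusive
dijets and on a veto of further radiation. It neglects Sudakov logarithms and photon
exchange with the nucleon \cite{Pang}. Neither result applies at the low transverse momenta
of Ref.~\cite{CLAS}, where the $\sin\Delta\phi$ term remains nonperturbative.

Both effects can be sought at an electron-ion collider with a polarized electron beam and
forward hadron detection. Tagging charm at $k_\perp\gg m_c$ would suppress the quark
terms in Eqs.~(\ref{xsec}) and (\ref{FF}). A measurement of the ratio (\ref{ratio})
would test factorization in the TFR, together with a one-loop QCD phase, without any
knowledge of the fracture functions.

\begin{thebibliography}{99}

\bibitem{TV} L.~Trentadue and G.~Veneziano, Phys. Lett. B {\bf 323}, 201 (1994).

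\bibitem{Fact} M.~Grazzini, L.~Trentadue and G.~Veneziano, Nucl. Phys. B {\bf 519}, 394
(1998); J.~C.~Collins, Phys. Rev. D {\bf 57}, 3051 (1998); {\bf 61}, 019902(E) (2000).

\bibitem{ABK1} M.~Anselmino, V.~Barone and A.~Kotzinian, Phys. Lett. B {\bf 699}, 108
(2011).

\bibitem{ABK} M.~Anselmino, V.~Barone and A.~Kotzinian, Phys. Lett. B {\bf 713}, 317
(2012), arXiv:1112.2604.

\bibitem{CLAS} H.~Avakian {\it et al.} (CLAS Collaboration), Phys. Rev. Lett. {\bf 130},
022501 (2023).

\bibitem{GY} Y.~Guo and F.~Yuan, arXiv:2312.01008.

\bibitem{HHK} K.~Hagiwara, K.~Hikasa and N.~Kai, Phys. Rev. D {\bf 27}, 84 (1983);
M.~Ahmed and T.~Gehrmann, Phys. Lett. B {\bf 465}, 297 (1999).

\bibitem{Abele} M.~Abele, M.~Aicher, F.~Piacenza, A.~Sch\"afer and W.~Vogelsang,
arXiv:2204.13967.

\bibitem{BBMP} D.~Boer, S.~J.~Brodsky, P.~J.~Mulders and C.~Pisano, Phys. Rev. Lett.
{\bf 106}, 132001 (2011); A.~Metz and J.~Zhou, Phys. Rev. D {\bf 84}, 051503 (2011).

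\bibitem{LLYZ} X.~L.~Li, X.~Liu, F.~Yuan and H.~X.~Zhu, arXiv:2308.10942.

\bibitem{CMT} K.~B.~Chen, J.~P.~Ma and X.~B.~Tong, JHEP {\bf 05}, 298 (2024).

\bibitem{BI} V.~M.~Braun and D.~Yu.~Ivanov, Phys. Rev. D {\bf 72}, 034016 (2005),
arXiv:hep-ph/0505263. See also T.~J.~Chall, M.~{\L}uszczak, W.~Sch\"afer and
A.~Szczurek, arXiv:2603.09686.

\bibitem{Pang} Z.~Pang, P.~Sznajder, L.~Szymanowski and J.~Wagner, arXiv:2607.04482.

\bibitem{Ell} Y.~Hatta, B.-W.~Xiao and F.~Yuan, Phys. Rev. Lett. {\bf 116}, 202301
(2016); Y.~Hatta and F.~Yuan, arXiv:2403.19609; M.~Bellotti, D.~Boer and C.~Pisano,
arXiv:2607.14964.

\bibitem{DMXY} F.~Dominguez, C.~Marquet, B.-W.~Xiao and F.~Yuan, Phys. Rev. D {\bf 83},
105005 (2011).

\bibitem{Mendez} A.~M\'endez, Nucl. Phys. B {\bf 145}, 199 (1978).

\bibitem{Diehl} M.~Diehl, Phys. Rep. {\bf 388}, 41 (2003).

\bibitem{Flip} P.~Hoodbhoy and X.~Ji, Phys. Rev. D {\bf 58}, 054006 (1998); M.~Diehl,
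Eur. Phys. J. C {\bf 19}, 485 (2001).

\end{thebibliography}

\end{document}
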